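\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[textwidth=14cm,hcentering]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ell}{\mathit{Ell}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
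\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\title[Operations in Morava $E$-theory and elliptic cohomology]{The plethories of operations in Morava $E$-theory and elliptic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, at every height and every prime, power operations and the Morava stabiliser group topologically generate all the unstable operations in Morava $E$-theory. The ring of operations is an explicit completion of the free algebra over Rezk's monad on the stabiliser group. We also determine exactly which Landweber exact theories have all their operations into Morava $E$-theory generated by stable operations and power operations. For integral elliptic cohomology we prove that the Hecke operations, together with one Frobenius congruence for each prime, topologically generate all the operations.
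\end{abstract}

\maketitle

\section{Introduction}

A generalised cohomology theory carries a great many unstable operations, and one would like to have a manageable collection from which the rest can be built. Complex $K$-theory provides the model answer. There everything comes from the $\lambda$-operations or, equivalently, from the Adams operations together with the operations $\theta_p(x)=(\psi^p(x)-x^p)/p$ which witness their Frobenius congruences~\cite{Wilkerson}.

For other complex oriented theories, most of what is known is expressed dually, in terms of Hopf rings. The calculation of Ravenel and Wilson~\cite{RW} for complex cobordism extends to Landweber exact theories~\cite{HH,HT,Kashiwabara}, and it describes operations as linear functionals~\cite{BJW}. It does not say how they are generated under composition. The structure which records composition is a \emph{plethory}~\cite{TW,BW,SW}. Mycroft and Whitehouse~\cite{MW} added looping to this structure and computed the resulting object for integral $K$-theory, showing that the $\lambda$-operations generate it.

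At higher chromatic heights there are natural candidates for generators. Morava $E$-theory has the stable operations given by the Morava stabiliser group, and it has power operations, which were related to isogenies of formal groups by Ando, Hopkins and Strickland~\cite{Ando95,Strickland,AHS}. Rezk~\cite{Rezk} organised the power operations into a monad $\T$, generalising the $\theta$-rings of Bousfield~\cite{Bousfield} at height one. In elliptic cohomology, isogenies of elliptic curves give the operations studied by Baker~\cite{Baker90} and Ando~\cite{Ando00}. Baker~\cite{Baker07} and Behrens and Lawson~\cite{BL} have compared isogenies of supersingular curves with stable operations at height two.

The closest general results are due to Kuhn~\cite{Kuhn}. For any spectrum $Z$, he embeds the height $n$ Morava $E$-cohomology of the extended powers of $Z$ in that of $\Omega^\infty Z$. He also constructs a comparison map which computes $K(n)_*(\Omega^\infty Z)$ from the extended powers when $Z$ is suitably connected and is telescopically acyclic at heights $1,\dots,n-1$. However, he shows that this map can only be an isomorphism if $K(i)_*Z=0$ for $1\le i<n$. This excludes Morava $E$-theory itself as soon as $n\geq 2$: the lower heights contribute further operations.

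Our aim is to prove that the natural candidates generate all the operations in spite of this. As in the case of $K$-theory, generation is meant topologically. Given any operation and finitely many classes on finite complexes, some finite expression in the generators takes exactly the same values on those classes.

The main results are Theorems~\ref{thm:morava} and~\ref{thm:elliptic}. The first identifies the ring of all operations in Morava $E$-theory, at any height and prime, with an explicit completion of the free $\T$-algebra on the stabiliser group. The absence of relations is in essence Kuhn's theorem, and the new assertion is density. The second is integral. It says that Hecke operations and one operation $\theta_p$ for each prime generate all operations in the elliptic cohomology of the universal Weierstrass curve, with no primes inverted. In addition, Theorem~\ref{thm:criterion} gives a necessary and sufficient condition for power operations to generate the operations from an even periodic Landweber exact theory to Morava $E$-theory.

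Looping is the main tool. If the proposed generators failed to be dense, there would be a primitive homology class which none of them detects. Looping allows us to suspend such a class, and $\theta_p$ allows us to extract its $p$th roots. We show that this process cannot continue indefinitely, by a calculation in the ring which classifies homomorphisms of formal groups. For Brown--Peterson cohomology, that ring was studied by Kashiwabara, Strickland and Turner~\cite{KST}.
\medskip

Section~\ref{sec:rings} reduces density to a question about homology. Section~\ref{sec:prim} contains the calculation with primitives, and Section~\ref{sec:gen} turns it into a general generation theorem. Morava $E$-theory is treated in Section~\ref{sec:morava} and elliptic cohomology in Section~\ref{sec:elliptic}.
\medskip

We grade periodic theories by $\Z/2$. Composition of operations is written as juxtaposition, and the symbol $\circ$ is reserved for the second product in a Hopf ring.

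\section{Topological rings of operations}
\label{sec:rings}

By a \emph{theory} we mean a Landweber exact, homotopy commutative ring spectrum $Z$ with homotopy $Z_0[u^{\pm1}]$, $|u|=2$, together with a coordinate in $Z^0(\CP^\infty)$ which restricts to $u$ on $S^2$. Fix two theories, a source $Z$ and a target $Y$, and assume that $Y_0$ is Noetherian. Put
\[
R=Z_0,\qquad W=\Omega^\infty Z,
\]
and let $F$ be the formal group law over $R$. Given a prime $p$, let $v_h\in R$ be the coefficient of $x^{p^h}$ in $[p]_F(x)$ and let $I_h=(v_0,\dots,v_{h-1})$. Thus $v_0=p$ and $I_0=0$. Landweber exactness says that $v_h$ is a non-zero-divisor on $R/I_h$. In particular, $R$ and $Y_0$ are torsion-free.

\begin{df}
For a space $U$, the \emph{completed cohomology} $\widehat Y^*(U)$ is the ring of natural transformations $[X,U]\to Y^*(X)$ on finite complexes $X$. The \emph{ring of operations} is $\Op(Z,Y)=\widehat Y^0(W)$. A subset $\cG$ of such a ring is \emph{dense} if, for every element $\alpha$ of the ring, every finite complex $X$ and every $x\in[X,U]$, there is $\beta\in\cG$ with $\beta(x)=\alpha(x)$.
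\end{df}

Since $X$ need not be connected, this is density in the usual topology defined by the finite subcomplexes of $U$. The completed cohomology is complete Hausdorff in this topology.

Addition and multiplication on $W$ induce products $*$ and $\circ$ on $Y_*(W)$. Each $a\in R=\pi_0W$ gives a class $[a]$, and the coordinate $\CP^\infty\to W$ sends the standard basis of $Y_0(\CP^\infty)$ to classes $b_0=[0],b_1,b_2,\dots$. The module of \emph{indecomposables} $Q$ is the cokernel of
\[
(+)_*-(\pi_1)_*-(\pi_2)_*\colon Y_0(W\times W)\to Y_0(W).
\]
It is a commutative $Y_0$-algebra under $\circ$. Given a maximal ideal $\m$ of $Y_0$, we write $k$ for an algebraic closure of $Y_0/\m$ and put $K(U)=k\otimes_{Y_0}Y_*(U)$. This is a coalgebra when $Y_*(U)$ is flat.

We need the following form of the theorem of Ravenel and Wilson; compare~\cite{HH,HT,Kashiwabara}.

\begin{thm}
\label{thm:RW}
The following hold.
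\begin{enumerate}
\item The $Y_0$-modules $Y_*(W)$ and $Y_*(\Omega W)$ are flat, and the first is even.
\item For a $Y_0$-algebra $S$, the algebra maps $Q\to S$ correspond to pairs consisting of a ring map $\rho\colon R\to S$ and a homomorphism $f$ from the formal group law of $Y$ to $\rho_*F$. The universal pair is $\rho(a)=[a]$, $f(x)=\sum_{i\ge1}b_ix^i$.
\item After identifying $\Omega^2W$ with $W$, homology suspension gives isomorphisms
\[
k\otimes_{Y_0}Q\to\Prim K(\Omega W)\to\Prim K(W).
\]
The composite is $q\mapsto b_1\circ q$.
\item The module $Y_0(W)$ is spanned by classes coming from finite products of complex projective spaces.
\end{enumerate}
\end{thm}

\begin{proof}
Consider first the spaces in the $\Omega$-spectrum of $MU$. The analogues of (1), (2) and (4) are given by the Hopf ring of~\cite{RW}. The integral homology of the identity components is polynomial on even generators for the even spaces and exterior on odd generators for the odd spaces, and the bar spectral sequences collapse~\cite{Wilson,RW}. This gives (3) for ordinary homology with coefficients in $k$. The Atiyah--Hirzebruch spectral sequences also collapse, so we obtain (3) for $K$ by lifting generators and comparing leading terms in the skeletal filtration.

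In general, $Z$ is a retract of $MU\wedge Z$. By Landweber exactness, this $MU$-module has flat, even homotopy. It is therefore a filtered homotopy colimit of finite wedges of even suspensions of $MU$. Statements (1), (3) and (4) are preserved by finite products, filtered colimits and retracts.

For (2), write $Q^*(M)$ for the indecomposables of the even spaces of a spectrum $M$. For a homotopy $MU$-module $M$, there is a natural map $Q^*(MU)\otimes_{MU^*}M^*\to Q^*(M)$. By the colimit description, it is an isomorphism for $M=MU\wedge Z$ and $M=MU\wedge MU\wedge Z$. Both sides take the split coequaliser
\[
MU\wedge MU\wedge Z\rightrightarrows MU\wedge Z\to Z
\]
to a coequaliser, so the map is also an isomorphism for $M=Z$.
\end{proof}

\begin{prop}
\label{prop:duality}
Suppose that $Y_*(U)$ is flat. The Kronecker pairing identifies $\widehat Y^*(U)$ with the $Y_0$-linear dual of $Y_*(U)$. For each map $x\colon X\to U$ from a finite complex there are finitely many $w_i\in Y_*(U)$ and $\xi_i\in Y^*(X)$ such that, for all $\alpha$,
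\[
\alpha(x)=\sum_i\pair{\alpha}{w_i}\,\xi_i .
\]
\end{prop}

\begin{proof}
By flatness, $(Y\wedge U_+)^*(X)\cong Y_*(U)\otimes_{Y_0}Y^*(X)$ for finite $X$. Let $\sum w_i\otimes\xi_i$ correspond to the composite $X_+\to U_+\to Y\wedge U_+$. Pairing with $\alpha$ in the first factor gives the formula. Conversely, substituting any linear functional for $\pair{\alpha}{-}$ in the formula defines a natural transformation. Its Kronecker pairing is the given functional, since $x_*c=\sum\pair{\xi_i}{c}w_i$ for $c\in Y_*(X)$, with the usual signs.
\end{proof}

In particular, the additive operations are the linear functionals on $Q$, and the rings of operations in any number of variables are torsion-free.

\begin{prop}
\label{prop:test}
Suppose that $Y_*(U)$ is flat and let $\cG\subseteq\widehat Y^*(U)$ be a $Y_0$-subalgebra. Then $\cG$ is dense provided that the following hold for every maximal ideal $\m$.
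\begin{enumerate}
\item Given two distinct components of $U$, some element of $\cG$ takes values at them which differ modulo $\m$.
\item For each component $U'$ of $U$, no non-zero primitive of $K(U')$ annihilates $\cG$.
\end{enumerate}
\end{prop}

\begin{proof}
For each component $U'$, the coalgebra $K(U')$ is conilpotent. Indeed, every class comes from a connected finite complex, on which a high iterate of the reduced diagonal is null. Hence any element of $K(U)$ lies in a finite dimensional subcoalgebra $D$ whose dual is a finite product of local algebras with residue field $k$. Consider the $k$-subalgebra of this dual spanned by the image of $\cG$. By (1) it contains the idempotents of the factors, and by (2) it maps onto the cotangent space of each factor. It is therefore the whole of the dual of $D$. Thus no non-zero element of $K(U)$ annihilates $\cG$.

Put $M=Y_*(U)$ and choose elements $m_b\in M$ which reduce to a basis of $M/\m M$. By flatness they form a basis of $M/\m^sM$ over $Y_0/\m^s$, for every $s$. Pairing with any $l$ of them maps $\cG$ onto $(Y_0/\m)^l$, by the first paragraph, and so onto $(Y_0/\m^s)^l$, by Nakayama's lemma.

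Now take $\alpha$ and $x$, and let $w_1,\dots,w_r$ be as in Proposition~\ref{prop:duality}. Let $G\subseteq Y_0^r$ be the image of $\cG$ under pairing with the $w_i$. Modulo $\m^s$, the $w_i$ involve only finitely many $m_b$, so the vector $(\pair{\alpha}{w_i})_i$ lies in $G+\m^sY_0^r$. This holds for all $\m$ and $s$, so the vector lies in $G$ by Krull's intersection theorem. Any corresponding $\beta\in\cG$ has $\beta(x)=\alpha(x)$.
\end{proof}

When $Y_0$ is a complete local ring and $M$ is any flat module, the coordinates with respect to the $m_b$ define linear maps $M\to Y_0$. So in this case
\begin{equation}
\label{eq:enough}
\text{every non-zero element of $k\otimes_{Y_0}M$ is detected by a linear map $M\to Y_0$.}
\end{equation}
For such $Y_0$, it follows that no non-zero element of $K(W)$ can annihilate a dense set of operations.
\medskip

An operation $\alpha$ is \emph{based} if $\alpha(0)=0$. It then has a \emph{looping} $\Omega\alpha\colon Z^{-1}\to Y^{-1}$. Using periodicity, we view the double looping as the element of $\Op(Z,Y)$ determined by
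\[
\alpha(u\times x)=u\times(\Omega^2\alpha)(x)\quad\in Y^0(S^2\times X).
\]
The operation $\Omega^2\alpha$ is additive. Looping is $Y_0$-linear, respects composition and kills products of based operations; see~\cite[Section 4]{MW}. Directly from the definition,
\begin{equation}
\label{eq:loop}
\pair{\Omega^2\alpha}{q}=\pair{\alpha}{b_1\circ q}\qquad\text{for }q\in Q.
\end{equation}

\section{Primitives and homomorphisms of formal groups}
\label{sec:prim}

In this section we fix a maximal ideal $\m$ of $Y_0$. We assume that $k$ has characteristic $p>0$ and that the formal group law of $Y$ has finite height $n$ over $k$. Put
\[
\cQ=k\otimes_{Y_0}Q,\qquad R_k=k\otimes_\Z R,\qquad \cQ^h=\cQ/I_h\cQ\quad(1\le h\le n).
\]
Thus $\cQ$ is an $R_k$-algebra and $\cQ^1=\cQ$.

We begin with a presentation of $\cQ$. After a change of coordinate, the formal group law over $k$ is the Honda law $H$. This is $p$-typical, is defined over $\F_p$ and has $[p]_H(x)=x^{p^n}$. We define the classes $b_i\in K(W)$ using the new coordinate, which changes $b_1$ only by a non-zero scalar. Over $R/p$, the law $F$ is strictly isomorphic to a $p$-typical law $F'$. After changing each $v_i$ modulo $I_i$, we have $[p]_{F'}(x)=\sum^{F'}_{i\ge1}v_ix^{p^i}$.

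By Cartier theory~\cite{Hazewinkel}, the homomorphisms $H\to F'$ over an $R_k$-algebra are the $p$-typical curves $f(x)=\sum^{F'}_{j\ge0}t_jx^{p^j}$ satisfying $\mathbf{F}f=\mathbf{V}^{n-1}f$. Since $\mathbf{V}$ is injective on curves and $\mathbf{VF}=p$ in characteristic $p$, this condition is equivalent to $[p]_{F'}(f(x))=f(x^{p^n})$, that is,
\begin{equation}
\label{eq:main}
\sideset{}{^{F'}}\sum_{i\ge1,\,j\ge0}v_i\,t_j^{p^i}x^{p^{i+j}}
=\sideset{}{^{F'}}\sum_{j\ge0}t_j\,x^{p^{j+n}}.
\end{equation}
Two $p$-typical curves can first differ only in a degree which is a power of $p$. Hence, if $r_m$ is the difference of the coefficients of $x^{p^m}$ on the two sides of~\eqref{eq:main}, then
\[
\cQ=R_k[t_0,t_1,\dots]/(r_1,r_2,\dots),
\]
and $t_0$ is the image of $b_1$. Set $t_j=0$ for $j<0$. Modulo $I_h$, where $1\le h\le n$, we have $r_m=0$ for $m<h$, while for $m\ge h$
\begin{equation}
\label{eq:triangular}
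r_m=v_h\,t_{m-h}^{p^h}-t_{m-n}+\bigl(\text{a polynomial in }v_h,\dots,v_m,\,t_0,\dots,t_{m-h-1}\bigr).
\end{equation}
Each $r_m$ vanishes when all the $t_j$ do. Define
\[
c_h=v_h\,t_0^{p^h-1}\quad(h<n),\qquad c_n=v_n\,t_0^{p^n-1}-1,\qquad e_h=t_0^{\,p+p^2+\dots+p^{h-1}},
\]
so that $e_1=1$. Then $r_h=t_0c_h$ modulo $I_h$. If $h<n$, the term of degree $p^h$ in~\eqref{eq:main} is therefore zero in $\cQ^h$, and the terms of degree $p^{h+1}$ give
\begin{equation}
\label{eq:second}
v_h\,t_1^{p^h}=-t_0\,c_{h+1}\quad\text{in }\cQ^h.
\end{equation}
The zero homomorphism provides an \emph{augmentation} $\cQ^h\to R_k/I_h$, sending every $t_j$ to zero.

\begin{prop}
\label{prop:ann}
Let $1\le h\le n$.
\begin{enumerate}
\item In $\cQ^h$ we have $\Ann(t_0)=(c_h)$.
\item If $h<n$, then in $\cQ^h$ we have $\Ann(v_h)=(t_0^{p^h})$ and $\Ann(t_0^{p^h})=(v_h)$.
\item The element $v_n$ is a non-zero-divisor on $\cQ^n$.
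\item Multiplication by $e_h$ is an isomorphism from $\cQ^h$ to the annihilator of $I_h$ in $\cQ$.
\end{enumerate}
\end{prop}

\begin{proof}
We first prove (1)--(3) in the universal case, with $R_k$ replaced by $k[v_1,v_2,\dots]$. Take $m\ge n$ and consider the zero set of $r_h,\dots,r_m$ in the spectrum of
\[
k[v_h,\dots,v_m,t_0,\dots,t_{m-h}],
\]
an affine space of dimension $2(m-h+1)$.

For $h\le g\le n$, consider the part of this zero set where $v_h=\dots=v_{g-1}=0$ and $v_g\ne0$. By~\eqref{eq:triangular} with $g$ in place of $h$, the values of the $v_i$ determine $t_0,\dots,t_{m-g}$ up to finitely many choices. So this part has dimension at most $(m-g+1)+(g-h)=m-h+1$. On the remaining part we have $v_h=\dots=v_n=0$. Here~\eqref{eq:main} forces $t_0,\dots,t_{m-n}$ to vanish in turn, so the dimension is at most $(m-n)+(n-h)=m-h$.

Thus the $m-h+1$ elements $r_h,\dots,r_m$ generate an ideal of height $m-h+1$ in a regular ring. Their Koszul complex is acyclic, so $r_h$ is a non-zero-divisor modulo $r_{h+1},\dots,r_m$. When $h=n$, the same argument applies to $v_n,r_n,\dots,r_m$ and shows that $v_n$ is a non-zero-divisor modulo $r_n,\dots,r_m$. Both conclusions pass to the colimit over $m$, and the second gives (3). If a product $ab$ is a non-zero-divisor in a ring, then $\Ann(a)=(b)$ in the quotient by $ab$. Applying this to $r_h=t_0c_h$, and to $r_h=v_ht_0^{p^h}$ when $h<n$, gives (1) and (2).

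The universal rings are graded $BP_*BP$-comodule algebras, because a homomorphism can be composed with a strict isomorphism. The element $t_0$ is invariant, and $v_h$ is invariant modulo $I_h$. So (1)--(3) assert the exactness of sequences of comodules, and they are preserved by Landweber exact base change~\cite{Landweber}. This proves them for $R$. Finally, (4) follows from (2) by induction on $h$.
\end{proof}

By Theorem~\ref{thm:RW}, the map $J\colon\cQ\to\Prim K(W)$ given by $J(q)=b_1\circ q$ is a bijection. The image of $J(q)$ in the indecomposables is $t_0q$. Since the $p$th $*$-power of a primitive is primitive, we can define an additive map $\delta\colon\cQ\to\cQ$ by
\[
J(\delta q)=J(q)^{*p}.
\]

Let $\tau$ be the automorphism of $R_k$ which is the inverse of Frobenius on $k$ and the identity on $R$. The Verschiebung $V$ of the coalgebra $K(W)$ respects both products, fixes each $[a]$, and sends $b_i$ to $b_{i/p}$, interpreted as zero when $p\nmid i$. It therefore induces the $\tau$-semilinear ring endomorphism of $\cQ$ which replaces $f(x)$ by $f(x^p)$. Explicitly,
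\[
V(t_0)=0,\qquad V(t_{j+1})=t_j.
\]

\begin{prop}
\label{prop:delta}
The map $\delta$ is $R$-linear. For $1\le h\le n$ and $y\in\cQ$,
\[
\delta(e_h\,Vy)=(-1)^h\,e_h\,c_h\,y.
\]
\end{prop}

\begin{proof}
Write $b(x)=\sum_{i\ge0}b_ix^i$ and $[p]_F(x)=\sum a_ix^i$. The main relation of~\cite{RW} says that $b(x^{p^n})$ is the $*$-product of the series $[a_i]\circ b(x)^{\circ i}$ for $i\ge1$. The factor with $i=1$ is $b(x)^{*p}$. For $1<i<p$, the coefficient $a_i$ is divisible by $p$, so the $i$th factor is a $p$th $*$-power and equals $[0]$ modulo $x^{ip}$. Comparing coefficients of $x^p$, we find that $b_1^{*p}+[v_1]\circ b_1^{\circ p}$ equals $b_1$ if $n=1$ and is zero otherwise. That is, $b_1^{*p}=J(-c_1)$.

The distributive law in a Hopf ring of characteristic $p$ gives $(b_1\circ Vy)^{*p}=b_1^{*p}\circ y$. Hence $\delta(Vy)=-c_1y$, which is the case $h=1$. Since $V$ is surjective and $R$-linear, it also shows that $\delta$ is $R$-linear. Suppose that the formula holds for some $h<n$. As $I_he_h=0$, we may use~\eqref{eq:second} to obtain
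\[
\delta(e_{h+1}Vy)=\delta\bigl(e_hV(t_1^{p^h}y)\bigr)
=(-1)^he_h\,t_0^{p^h-1}\,v_ht_1^{p^h}\,y
=(-1)^{h+1}e_{h+1}\,c_{h+1}\,y.\qedhere
\]
\end{proof}

The next result is the step which deals with the lower heights. We say that $R/I_h$ is \emph{$v_h$-adically separated} if $\bigcap_sv_h^s(R/I_h)=0$.

\begin{prop}
\label{prop:key}
Suppose that $R/I_h$ is $v_h$-adically separated for $1\le h<n$. Let $N\subseteq\cQ$ be an $R$-submodule with the following properties.
\begin{enumerate}
\item Every element of $N$ is killed by a power of $t_0$.
\item If $q\in\cQ$ and $\delta^sq\in N$ for some $s\ge0$, then $t_0q\in N$.
\end{enumerate}
Then $N=0$.
\end{prop}

\begin{proof}
Suppose not. Let $h\le n$ be maximal such that $N\cap\Ann(I_h)\ne0$; we have $h\geq1$ since $p\cQ=0$. Multiplication by $v_h$ is injective on $N\cap\Ann(I_h)$. This follows from maximality if $h<n$, and from parts (3) and (4) of Proposition~\ref{prop:ann} if $h=n$. Define
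\[
\cN=\{z\in\cQ^h \mid \delta^s(e_hz)\text{ is a non-zero element of $N$ for some }s\ge0\}.
\]
This set is non-empty by Proposition~\ref{prop:ann}(4). Put $L=\cQ^h[v_h^{-1}]$ and write $\bar z$ for the image of $z$ in $L$. Since $\delta$ is $R$-linear, we have $\bar z\ne0$ for every $z\in\cN$.

We attach to each $z\in\cN$ a successor $z'\in\cN$. By (2), $e_ht_0^iz\in N$ for all $i\ge1$, so each $t_0^iz$ is either zero or in $\cN$. By (1), there is a largest $i\ge0$ with $t_0^iz\ne0$. It is also the largest $i$ with $t_0^i\bar z\ne0$. By Proposition~\ref{prop:ann}(1), we can choose $y\in\cQ^h$ with
\begin{equation}
\label{eq:successor}
t_0^iz=c_hy.
\end{equation}
Put $z'=Vy$. Proposition~\ref{prop:delta} gives $\delta(e_hz')=\pm e_ht_0^iz$, so $z'\in\cN$.

Let $B=(R_k/I_h)[v_h^{-1}]$. By~\eqref{eq:triangular}, $L$ is a free $B$-module with basis the monomials in the $t_j$ having all exponents less than $p^h$. Moreover, the basis monomials in $t_0,\dots,t_{m-1}$ span a subalgebra $L_m$. The map $V$ extends to $L$, acts by $\tau$ on $L_0=B$, and takes $L_m$ into $L_{m-1}$ for $m\ge1$.

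We claim that $\bar z\in L_m$ implies $\bar z'\in L_{m-1}$, for $m\ge1$. If $h=n$, then $V(c_n)=-1$, so applying $V$ to~\eqref{eq:successor} gives $z'=-V(t_0^iz)$, and the claim follows. If $h<n$, write $\bar y=y_0+t_0y_1$, where $y_0$ is a combination of basis monomials not involving $t_0$. Since $t_0^{p^h}=0$ in $L$, equation~\eqref{eq:successor} gives
\begin{equation}
\label{eq:leading}
t_0^i\bar z=v_h\,t_0^{p^h-1}y_0,\qquad \bar z'=Vy_0.
\end{equation}
The first of these shows that $y_0\in L_m$, and the second then proves the claim.

Taking successors repeatedly, we reach $z\in\cN$ for which $\bar z$ is a non-zero element $a$ of $B$. If $h=n$, then $t_0^{p^n}=v_n^{-1}t_0$ in $L$ and $t_0$ is a basis element. So no power of $t_0$ kills $a$, which is a contradiction.

If $h<n$, then $i=p^h-1$ and~\eqref{eq:leading} gives $\bar z'=\tau(a)/v_h$. Continuing, we see that $\tau^s(a)/v_h^s$ is in the image of $\cQ^h$ for every $s$. The augmentation localises to a $B$-algebra map $L\to B$, which takes the image of $\cQ^h$ to the subring $R_k/I_h$. Hence $\tau^s(a)\in v_h^s(R_k/I_h)$. Since $\tau$ is an automorphism fixing $v_h$, we have $a\in v_h^s(R_k/I_h)$ for every $s$. But $R_k/I_h$ is a direct sum of copies of $R/I_h$, so it is $v_h$-adically separated. Thus $a=0$, again a contradiction.
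\end{proof}

\section{Generation with looping}
\label{sec:gen}

\begin{df}
A \emph{Frobenius witness} at $p$ is a based operation $\theta\in\Op(Y,Y)$ such that the operation $\sigma(x)=x^p+p\,\theta(x)$ is additive.
\end{df}

We do not require $\sigma$ to be multiplicative. Iterates of a Frobenius witness detect $p$th powers in homology, in the following sense.

\begin{prop}
\label{prop:theta}
Let $\theta$ be a Frobenius witness at $p$, let $s\ge0$ and put $d=p^s$.
\begin{enumerate}
\item There is an integer $\varepsilon$ prime to $p$ such that
\[
\pair{\theta^s\beta}{y^{*d}}=\varepsilon\,\pair{\beta}{y}^{d}
\]
for every additive $\beta\in\Op(Z,Y)$ and every primitive $y\in K(W)$.
\item For $b\in Y_0$ we have $\theta^s(p^sb)\equiv b^d$ modulo $p$.
\end{enumerate}
\end{prop}

\begin{proof}
The $d$th cross-effect of a function $g$ between abelian groups is
\[
(\mathrm{cr}_d\,g)(x_1,\dots,x_d)=\sum_{I\subseteq\{1,\dots,d\}}(-1)^{d-|I|}\,g\Bigl(\sum_{i\in I}x_i\Bigr),
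\]
and $g$ has degree less than $d$ if this vanishes. The degree of a product of ring-valued functions is at most the sum of the degrees.

Let $\theta$ act by composition on the torsion-free ring $\widehat Y^0(W^d)$. Put $\nu=(p^s-1)/(p-1)$. From $p\,\theta(x)=\sigma(x)-x^p$ and the additivity of $\sigma$, induction on the number of iterates shows that $p^\nu\theta^s(x)$ is the sum of $\pm x^{d}$ and a function of degree less than $d$. Therefore
\[
\mathrm{cr}_d(\theta^s\beta)(x_1,\dots,x_d)=\varepsilon\,\beta(x_1)\cdots\beta(x_d),\qquad\varepsilon=\pm\, d!/p^\nu,
\]
and $\varepsilon$ is an integer prime to $p$. Pair this identity with $y^{\otimes d}$. As $y$ has counit zero, only the term with $I=\{1,\dots,d\}$ contributes on the left, and we obtain (1).

For $s\ge1$ we have $\theta(p^sb)=p^{s-1}b'$, where $b'=\sigma(b)-p^{s(p-1)}b^p\equiv b^p$ modulo $p$. Part (2) follows by induction.
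\end{proof}

\begin{df}
Given $\cA\subseteq\Op(Z,Y)$ and $\cB\subseteq\Op(Y,Y)$, the algebra \emph{generated} by $\cA$ and $\cB$ is the smallest $Y_0$-subalgebra of $\Op(Z,Y)$ which contains $\cA$ and is closed under composition on the left with members of $\cB$.
\end{df}

\begin{thm}
\label{thm:general}
Let $\cA\subseteq\Op(Z,Y)$ be a set of additive operations, closed under $\Omega^2$ and under precomposition with multiplication by elements of $R$. Let $\cB\subseteq\Op(Y,Y)$ be a set of based operations, closed under $\Omega^2$. Suppose that every maximal ideal of $Y_0$ has positive residue characteristic $p$ and finite height $n$, and that for each such ideal the following hold.
\begin{enumerate}[(a)]
\item The ring $R/I_h$ is $v_h$-adically separated for $0\le h<n$.
\item The set $\cB$ contains a Frobenius witness $\theta$ at $p$.
\item Every element of $\cQ$ which annihilates $\cA$ maps to zero in $\cQ[t_0^{-1}]$.
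\end{enumerate}
Then the algebra $\cG$ generated by $\cA$ and $\cB$ is dense in $\Op(Z,Y)$. Moreover, the loopings of the based elements of $\cG$ generate a dense $Y_0$-subalgebra of the ring $\widehat Y^*(\Omega W)$ of operations on odd degree classes.
\end{thm}

\begin{proof}
Let $\cS\subseteq\cG$ be the set of composites $\beta_1\cdots\beta_l\,\alpha$ with $l\ge0$, $\beta_i\in\cB$ and $\alpha\in\cA$. These are based operations, and $\cS$ has both of the closure properties assumed of $\cA$. Fix a maximal ideal $\m$ and put
\[
N=\{q\in\cQ\mid\pair{\alpha}{J(q)}=0\text{ for all }\alpha\in\cS\}.
\]
We check the hypotheses of Proposition~\ref{prop:key}. For $a\in R$, the class $J(aq)$ is the image of $J(q)$ under multiplication by $a$ on $W$, so $N$ is an $R$-submodule. If $q\in N$, then $t_0q$ annihilates $\cA$, so $q$ is killed by a power of $t_0$ by (c).

Suppose that $\delta^sq\in N$. Let $\alpha\in\cS$ and put $\beta=\Omega^2\alpha$. Then $\beta$ is additive and $\theta^s\beta\in\cS$, so Proposition~\ref{prop:theta} gives
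\[
0=\pair{\theta^s\beta}{J(q)^{*p^s}}=\varepsilon\,\pair{\beta}{J(q)}^{p^s}=\varepsilon\,\pair{\beta}{t_0q}^{p^s}.
\]
By~\eqref{eq:loop}, this means that $\pair{\alpha}{J(t_0q)}=0$. Hence $t_0q\in N$. We conclude that $N=0$, so no non-zero primitive of the identity component of $W$ annihilates $\cS$.

For $a\in R$, the substitution $\alpha(x)\mapsto\alpha(a+x)$ preserves $\cG$. Indeed, it is an algebra map, it commutes with left composition, and it changes each member of $\cA$ by a constant. So condition (2) of Proposition~\ref{prop:test} holds for every component of $W$. For condition (1), it is enough to separate a non-zero $a\in R$ from $0$.

By (a) with $h=0$, we can write $a=p^sa'$ with $a'\notin pR$. The augmentation shows that $a'$ is non-zero in $\cQ$. Since $N=0$, there is $\alpha\in\cS$ with $\pair{\alpha}{J(a')}\ne0$, and then $\beta=\Omega^2\alpha$ has $\beta(a')\notin\m$. By Proposition~\ref{prop:theta}(2), $\theta^s\beta(a)\notin\m$, whereas $\theta^s\beta(0)=0$. Proposition~\ref{prop:test} now shows that $\cG$ is dense.

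Finally, $\Omega W$ is connected, and by Theorem~\ref{thm:RW}(3) a non-zero primitive of $K(\Omega W)$ suspends to a non-zero primitive of $K(W)$. It is therefore detected by $\Omega\alpha$ for some $\alpha\in\cS$. A second application of Proposition~\ref{prop:test} completes the proof.
\end{proof}

\begin{ex}
Let $Y$ and $Z$ be complex $K$-theory. Take $\cA$ to be the span of the Adams operations, and $\cB$ to be $\cA$ together with the $\theta_p$. We have $\Omega^2\psi^l=l\psi^l$ and $\Omega^2\theta_p=\psi^p$. The ring $\cQ[t_0^{-1}]$ consists of the locally constant functions $\Z_p^\times\to k$, so (c) holds because the positive integers prime to $p$ are dense in $\Z_p^\times$. This recovers generation by the $\lambda$-operations, as in~\cite{MW}.
\end{ex}

\section{Morava $E$-theory operations as a completed free algebra}
\label{sec:morava}

Fix a prime $p$ and $n\ge1$. Let $E$ be the Morava $E$-theory of the Honda law of height $n$ over $\F_{p^n}$, let $\m$ be the maximal ideal of $E_0$, and let $\G$ be the extended Morava stabiliser group. Then $E$ is an $E_\infty$ ring spectrum on which $\G$ acts~\cite{GH}.

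We recall what we need about power operations from~\cite{Rezk,Strickland,AHS}. The ring $E^0(X)$ is naturally an algebra over a monad $\T$. The free $\T$-algebra on one generator of degree zero is
\[
\T(E_0)=\bigoplus_{m\ge0}\Hom_{E_0}(E^0B\Sigma_m,E_0),
\]
and its elements are the \emph{power operations}. It is a free $E_0$-module and a connected graded bicommutative Hopf algebra. The free $\T$-algebra on a set is the tensor product of copies of $\T(E_0)$ indexed by that set.

The quotient $A_r$ of $E^0B\Sigma_{p^r}$ by the transfers from the proper subgroups $\Sigma_i\times\Sigma_{p^r-i}$ is a local ring, finite free over $E_0$. It classifies the subgroups of order $p^r$ of the formal group of $E$. The total power operation induces a natural ring map
\[
\psi_r\colon E^0(X)\to A_r\otimes_{E_0}E^0(X).
\]
Its effect on $\CP^\infty$ is the quotient isogeny by the universal subgroup, and modulo the maximal ideal of $A_r$ it is the $p^r$th power map. The primitives of $\T(E_0)$ are $\Gamma=\bigoplus_r\Hom_{E_0}(A_r,E_0)$, acting through the $\psi_r$. By the Milnor--Moore theorem, $\Gamma$ generates the algebra $\T(E_0)[1/p]$.

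Let $P\colon E^0(X)\to E^0(BC_p)\otimes_{E_0}E^0(X)$ be the total power operation for the cyclic group of order $p$. We call the operations $\lambda P$, for $E_0$-linear maps $\lambda\colon E^0(BC_p)\to E_0$, the \emph{cyclic power operations}.

\begin{prop}
\label{prop:cyclic}
The set of cyclic power operations is closed under $\Omega^2$ and contains a Frobenius witness at $p$.
\end{prop}

\begin{proof}
For the generator $u$ of the reduced cohomology of $S^2$, we have $P(u)=c\otimes u$ for some $c\in E^0(BC_p)$. Since $P$ is multiplicative, $\Omega^2(\lambda P)(x)=\lambda(c\,P(x))$, which is again a cyclic power operation. We also have
\[
P(x+y)=P(x)+P(y)+\mathrm{tr}(1)\otimes\sum_{0<i<p}\frac1p\binom pi x^iy^{p-i}.
\]
Here $\mathrm{tr}(1)=[p](t)/t$ in $E^0(BC_p)=E_0[[t]]/[p](t)$. This element of a free $E_0$-module is non-zero modulo $\m$, so we can choose $\lambda$ with $\lambda(\mathrm{tr}(1))=-1$. Then $\lambda P$ is a Frobenius witness.
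\end{proof}

We first allow an arbitrary source. The \emph{stable operations} are those induced by maps of spectra $Z\to E$. The module $E_0Z=Q[b_1^{-1}]$ is flat, and we have $E^0Z=\Hom_{E_0}(E_0Z,E_0)$; see~\cite[Section 8]{HS}.

\begin{thm}
\label{thm:criterion}
For a theory $Z$ with coefficient ring $R=Z_0$, the following are equivalent.
\begin{enumerate}
\item The ring $R/I_h$ is $v_h$-adically separated for $0\le h<n$.
\item The stable operations and the cyclic power operations generate a dense subalgebra of $\Op(Z,E)$.
\item The stable operations and all the power operations generate a dense subalgebra of $\Op(Z,E)$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1) and apply Theorem~\ref{thm:general}, with $\cA$ the stable operations and $\cB$ the cyclic power operations. The functionals on $Q[b_1^{-1}]$ are closed under precomposition with multiplication by $b_1$ and by elements of $R$, so $\cA$ has the required closure properties. Condition (b) is Proposition~\ref{prop:cyclic}, and (c) is~\eqref{eq:enough} for the module $E_0Z$. This gives (2), which clearly implies (3).

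Now suppose that (1) fails, and choose $h<n$ and $a\in R$ whose image in $R/I_h$ is non-zero and divisible by all powers of $v_h$. Let $\cG$ be the algebra in (3). By the remark following~\eqref{eq:enough}, it is enough to find a non-zero element of $K(W)$ which annihilates $\cG$. If $h=0$, every stable operation sends $a$ into $\bigcap_sp^sE_0=0$, and we can take $[a]-[0]$.

If $h\ge1$, we take $J(ae_h)$. This is non-zero by Proposition~\ref{prop:ann}(4) and the augmentation. Put $m=1+p+\dots+p^{h-1}$ and $A=E^0(S^{2m})$. For $b\in R$, the class $J(be_h)$ is, up to a fixed non-zero scalar, the Hurewicz image of $bu^m\in\pi_{2m}W$. We claim that for $\alpha\in\cG$ the map
\[
R\to A,\qquad b\mapsto\alpha(bu^m)
\]
is continuous for the $I_n$-adic and $\m$-adic topologies.

This is true for stable operations, because $I_n\,E_0Z=\m\,E_0Z$. So it suffices to show that power operations act continuously on $A$. Each $\psi_r\colon A\to A_r\otimes A$ is a ring map between Noetherian local rings with finite residue fields. It is therefore local, and so continuous. Thus $\Gamma$ acts continuously. Any power operation becomes a polynomial in elements of $\Gamma$ after multiplication by a power of $p$. Since $A$ is compact and torsion-free, multiplication by $p$ is a homeomorphism onto its image, and the claim follows.

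For $\alpha\in\cG$, the additive function $b\mapsto\pair{\alpha}{J(be_h)}$ therefore vanishes on $I_n^s$ for some $s$. It also vanishes on $I_h$. Since $a\in I_h+I_n^s$, we get $\pair{\alpha}{J(ae_h)}=0$, as required.
\end{proof}

\begin{ex}
Condition (1) holds for periodic complex cobordism, for every $n$. By Krull's intersection theorem, it holds for Morava $E$-theory of any height at least $n$.
\end{ex}

Let $\T\langle\G\rangle$ be the free $\T$-algebra on the underlying set of $\G$. The inclusion $\G\subseteq\Op(E,E)$ extends to a map of $\T$-algebras $\T\langle\G\rangle\to\Op(E,E)$. Thus $\T\langle\G\rangle$ acts on the rings
\[
E^0\bigl((\CP^m)^l\bigr)=E_0[x_1,\dots,x_l]/(x_1^{m+1},\dots,x_l^{m+1}).
\]
These rings are torsion-free, so the action is determined by $\G$ and the $\psi_r$, that is, by the automorphisms and isogenies of formal groups. Each element $y$ of one of these rings gives an ideal $\{\alpha\mid\alpha(y)=0\}$ of $\T\langle\G\rangle$. Let $\widehat{\T}\langle\G\rangle$ be the completion with respect to the finite intersections of these ideals.

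\begin{thm}
\label{thm:morava}
For every height and prime, the map $\T\langle\G\rangle\to\Op(E,E)$ is injective and has dense image. It induces an isomorphism
\[
\widehat{\T}\langle\G\rangle\cong\Op(E,E).
\]
The loopings of its based elements generate a dense subalgebra of the operations on odd degree classes.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:general} with $\cA$ the $E_0$-span of $\G$ and $\cB$ the cyclic power operations. For $g\in\G$ we have $g(ax)=g(a)g(x)$ and $\Omega^2g=(g(u)/u)\,g$, so $\cA$ has the required closure properties. Condition (a) holds by Krull's intersection theorem and (b) by Proposition~\ref{prop:cyclic}. The ring $\cQ[t_0^{-1}]=k\otimes_{E_0}E_0E$ is the ring of locally constant functions $\G\to k$, and pairing with $g$ is evaluation at $g$; see~\cite{Hovey}. This gives (c), and with it both density statements.

By Proposition~\ref{prop:duality} and Theorem~\ref{thm:RW}(4), the topology on $\Op(E,E)$ is already defined by evaluation on classes in products of projective spaces. Since $\Op(E,E)$ is complete Hausdorff, we obtain the stated isomorphism.

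Injectivity is a form of Kuhn's embedding theorem~\cite{Kuhn}, but we include a direct argument. The algebra $\T\langle\G\rangle$ is torsion-free and is rationally generated by the free module $\bigoplus_{g}\Gamma g$. In characteristic zero, linearly independent additive operations are algebraically independent, as one sees by taking the top cross-effect of a polynomial relation. So it suffices to show that the map
\[
\mathbb L\otimes_{E_0}\bigoplus_g\Gamma g\to\Hom_{E_0}(Q,\mathbb L)
\]
is injective, where $\mathbb L$ is an algebraic closure of the fraction field of $E_0$.

The algebra $\mathbb L\otimes A_r$ is a product of copies of $\mathbb L$, indexed by the subgroups $D$ of order $p^r$ of the formal group. So the source has a basis indexed by pairs $(D,g)$, and the basis elements map to algebra homomorphisms $Q\to\mathbb L$. Let $(\rho,f)$ be the pair classified by the image of $(D,g)$. It is defined over a local domain finite over $E_0$, and $D$ is the kernel of $f$. Modulo the maximal ideal, $(\rho,f)$ is the composite of $g$ with the $p^r$th power map, so it also determines $g$. Thus these algebra homomorphisms are distinct, and they are linearly independent by Dedekind's lemma.
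\end{proof}

\section{Elliptic cohomology operations from isogenies}
\label{sec:elliptic}

Let $R=\Z[a_1,a_2,a_3,a_4,a_6,\Delta^{-1}]$ and let $C$ be the universal elliptic curve in Weierstrass form over $R$. Its formal group law, in the standard parameter, is Landweber exact. Indeed, $R$ is torsion-free, $v_1$ is non-zero in the domain $R/p$, and the height is everywhere at most two. We write $\Ell$ for the corresponding theory and take $Y=Z=\Ell$.

For $d\ge1$, consider the functor which assigns to an $R$-algebra $S$ the set of pairs $(C',\varphi)$, where $C'$ is a Weierstrass elliptic curve over $S$ and $\varphi\colon C_S\to C'$ is an isogeny of degree $d$.

\begin{prop}
\label{prop:projective}
This functor is represented by an $R$-algebra $S_d$ which is projective as an $R$-module.
\end{prop}

\begin{proof}
The finite locally free subgroup schemes $D\subseteq C$ of order $d$ are classified by a finite locally free $R$-algebra $R_d$, by~\cite[6.5.1, 6.8.1]{KM}. It remains to choose Weierstrass coordinates on $C/D$. These choices form a Zariski locally trivial torsor over $\Spec R_d$ for the group scheme of coordinate changes~\cite[Section 2.2]{KM}, whose ring of functions is free over $\Z$. So $S_d$ exists and is a locally free $R_d$-module. Projectivity is a Zariski local property~\cite{RG}.
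\end{proof}

An isogeny induces a homomorphism $\widehat\varphi$ of formal group laws. By Theorem~\ref{thm:RW}(2), the universal isogeny therefore gives an $R$-algebra map $\Psi_d\colon Q\to S_d$.

\begin{df}
A \emph{Hecke operation} of degree $d$ is an additive operation on $\Ell^0$ corresponding to a functional $\lambda\Psi_d\colon Q\to R$, where $\lambda\colon S_d\to R$ is $R$-linear.
\end{df}

The Hecke operations are the coefficients of the multiplicative operations defined by isogenies, and so they are the elliptic counterparts of the Adams operations. For each prime $p$, the Frobenius isogeny $C\to C^{(p)}$ over $R/p$ is classified by a map $S_p\to R/p$. Using Proposition~\ref{prop:projective}, choose an $R$-linear lift $\lambda_p\colon S_p\to R$, and let $\sigma_p$ be the resulting Hecke operation.

\begin{prop}
\label{prop:hecke}
The following hold.
\begin{enumerate}
\item The set of Hecke operations is closed under $\Omega^2$ and under precomposition with multiplication by elements of $R$.
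\item There is a unique operation $\theta_p$ with $\sigma_p(x)=x^p+p\,\theta_p(x)$. It is a Frobenius witness at $p$, and $\Omega^2\theta_p$ is a Hecke operation.
\end{enumerate}
\end{prop}

\begin{proof}
By~\eqref{eq:loop}, double looping replaces $\lambda(s)$ by $\lambda(\Psi_d(b_1)s)$. Precomposition with $a\in R$ replaces it by $\lambda(\Psi_d([a])s)$. This proves (1).

The operation $x\mapsto x^p$ is multiplicative, and it is additive modulo $p$. So its functional reduces to an $R$-algebra map $Q\to R/p$. This map classifies the pair $\rho(a)=a^p$, $f(x)=x^p$, which is the pair given by the Frobenius isogeny. Hence the functional of $\sigma_p(x)-x^p$ takes values in $pR$. By Proposition~\ref{prop:duality}, dividing it by $p$ defines the unique operation $\theta_p$, which is a Frobenius witness by construction.

The Frobenius isogeny has zero derivative, so $\lambda_p(\Psi_p(b_1)s)\in pR$ for every $s\in S_p$. Since $p\,\Omega^2\theta_p=\Omega^2\sigma_p$, the operation $\Omega^2\theta_p$ is the Hecke operation given by $s\mapsto\lambda_p(\Psi_p(b_1)s)/p$.
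\end{proof}

The remaining ingredient is arithmetic. In the supersingular case, we use Tate's theorem in the same way as Baker~\cite{Baker07} and Behrens and Lawson~\cite{BL}.

\begin{prop}
\label{prop:detect}
Let $\m$ be a maximal ideal of $R$. If $q\in\cQ$ has non-zero image in $\cQ[t_0^{-1}]$, then $\pair{\alpha}{q}\ne0$ for some Hecke operation $\alpha$.
\end{prop}

\begin{proof}
Here $k=\overline{\F}_p$. Let $C_0$ be the fibre of $C$ over $k$, and let $n\in\{1,2\}$ be its height. The $k$-algebra $\cQ[t_0^{-1}]$ classifies pairs $(C',f)$, with $C'$ a Weierstrass elliptic curve and $f\colon\widehat C_0\to\widehat C'$ an isomorphism of formal groups. It is enough to find a separable isogeny $\varphi\colon C_0\to C'$ over $k$ such that $q$ does not vanish at $(C',\widehat\varphi)$. For then $\Psi_d(q)\ne0$ in $k\otimes_RS_d$, where $d=\deg\varphi$, and by projectivity some $\lambda\colon S_d\to R$ detects this element.

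Once $t_0$ is inverted, the relations $t_0c_h=0$ in $\cQ^h$ give $I_n=0$ and $v_nt_0^{p^n-1}=1$. By~\eqref{eq:triangular}, $\cQ[t_0^{-1}]$ is then the union of a tower of finite \'etale extensions
\[
(R_k/I_n)[v_n^{-1}]=B_0\subseteq B_1\subseteq B_2\subseteq\cdots,
\]
where $B_m$ is generated over $B_0$ by $t_0,\dots,t_{m-1}$. Choose $m$ such that $B_m$ contains the image of $q$.

Suppose that $n=2$. The Hasse invariant has simple zeros~\cite[12.4.3]{KM}, so $B_0$, and hence $B_m$, is reduced. Thus $q$ is non-zero at some $k$-point of $B_m$, which lifts to a pair $(C',f)$ over $k$. Both curves are supersingular, and Tate's theorem~\cite{WM} gives
\[
\Hom(C_0,C')\otimes\Z_p\cong\Hom(\widehat C_0,\widehat C').
\]
So for every $s$ there is an isogeny $\varphi$ such that $\widehat\varphi-f$ is divisible by $p^s$ in this group. The series $\widehat\varphi$ and $f$ then agree modulo $x^{p^{2s}}$. For large $s$, the isogeny is separable and defines the same point of $B_m$ as $f$.

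Suppose that $n=1$. Then $\Spec B_0$ is the ordinary locus, which is smooth and irreducible of dimension five, and $\Spec\cQ[t_0^{-1}]$ is the $\Z_p^\times$-torsor of trivialisations of the formal group. By Igusa's theorem~\cite[12.6.2]{KM}, its monodromy is the whole of $\Z_p^\times$. Hence $\Spec B_m$ is also smooth and irreducible of dimension five. Given a separable isogeny $C_0\to C'$, varying the Weierstrass coordinates on $C'$ sweeps out a four dimensional family of points $(C',\widehat\varphi)$ of $\Spec B_m$, all with the same $j$-invariant. So these points are Zariski dense, provided that infinitely many $j$-invariants occur.

The endomorphism ring of $C_0$ is an order in an imaginary quadratic field. For each of the infinitely many primes $\ell\ne p$ which are inert in this field, choose a subgroup $D_\ell\subseteq C_0$ of order $\ell$. An isomorphism $C_0/D_\ell\cong C_0/D_{\ell'}$ with $\ell\ne\ell'$ would give an endomorphism of $C_0$ of degree $\ell\ell'$. This is impossible, since $\ell\ell'$ is not a norm. So infinitely many $j$-invariants do occur, and $q$ cannot vanish at all of the points $(C',\widehat\varphi)$.
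\end{proof}

We can now prove the integral result.

\begin{thm}
\label{thm:elliptic}
The Hecke operations and the operations $\theta_p$, one for each prime $p$, generate a dense subalgebra of $\Op(\Ell,\Ell)$. The loopings of the based elements of this subalgebra generate a dense subalgebra of the operations on odd degree classes.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:general}, with $\cA$ the Hecke operations and $\cB$ the Hecke operations together with the $\theta_p$. The closure properties and condition (b) are given by Proposition~\ref{prop:hecke}, and (c) is Proposition~\ref{prop:detect}. The rings $R$ and $R/p$ are Noetherian domains. The element $p$ is not a unit in the first, and $v_1$ is not a unit in the second because supersingular curves exist. So (a) follows from Krull's intersection theorem.
\end{proof}

It follows that isogenies and Frobenius congruences capture all the information carried by unstable operations on these cohomology rings.

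\begin{cor}
Let $X$ and $X'$ be finite complexes.
\begin{enumerate}
\item An $E_0$-subalgebra of $E^0(X)$ which is preserved by $\G$ and the power operations is preserved by all operations. A $\G$-equivariant map of $\T$-algebras $E^0(X)\to E^0(X')$ commutes with all operations.
\item Suppose that $\Ell^0(X)$ is torsion-free. An $R$-subalgebra $A\subseteq\Ell^0(X)$ is preserved by all operations if and only if it is preserved by the Hecke operations and satisfies $\sigma_p(x)\equiv x^p$ modulo $pA$, for all $x\in A$ and all primes $p$.
\item Suppose that $\Ell^0(X')$ is torsion-free. An $R$-algebra map $\Ell^0(X)\to\Ell^0(X')$ which commutes with the Hecke operations commutes with all operations.
\end{enumerate}
\end{cor}

\begin{proof}
By the definition of density, a subalgebra preserved by a dense set of operations is preserved by every operation. Together with Theorems~\ref{thm:morava} and~\ref{thm:elliptic}, this gives the statements about subalgebras. For a map, apply the same observation to its graph in the cohomology of $X\sqcup X'$. In (2) and (3), the absence of torsion allows us to recover $\theta_p$ from $\sigma_p$.
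\end{proof}

\end{document}
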